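\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tw}{\mathrm{tw}}

\title{A Parameterized $13/12$-Approximation Algorithm\\ for Steiner Network on Bidirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Directed Steiner Network problem (DSN) asks for a minimum-weight subgraph of a digraph that contains a directed path for each of $k$ demand pairs. We consider DSN on bidirected graphs (bi-DSN), where every arc has a reverse arc of the same weight. Chitnis, Feldmann, and Manurangsi gave a $2$-approximation algorithm for bi-DSN with running time $2^{\OO(k)}\cdot n^{\OO(1)}$, and ruled out a parameterized approximation scheme under Gap-ETH. It has remained open whether any ratio below $2$ is achievable in Fixed-Parameter Tractable (FPT) time. We answer this question with a deterministic $13/12$-approximation algorithm, which also runs in $2^{\OO(k)}\cdot n^{\OO(1)}$ time. The main ingredient is a structural result: at the cost of a factor $13/12$, an optimal solution can be rerouted so that its non-terminal nodes induce a graph of treewidth at most $2$. The same method solves the Strongly Connected Steiner Subgraph problem on bidirected graphs exactly in $2^{\OO(k)}\cdot n^{\OO(1)}$ time. This improves the bound $4^{k^2+\OO(k)}\cdot n^{\OO(1)}$ of the same authors and confirms their conjecture.
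\end{abstract}

\section{Introduction}
The Directed Steiner Network problem (DSN) is one of the basic problems of network design. The input is a digraph $G=(V,E,w)$ with $n$ vertices and non-negative arc weights, together with $k$ demands $(s_1,t_1),\dots,(s_k,t_k)$. The task is to find a minimum-weight subgraph that contains a directed path from $s_i$ to $t_i$ for every $i$. When the demands form a directed cycle, the problem is called Strongly Connected Steiner Subgraph (SCSS).

The undirected counterpart of DSN is Steiner Forest, which has a polynomial-time $2$-approximation algorithm~\cite{AKR} and is Fixed-Parameter Tractable (FPT) with respect to $k$~\cite{DW}. Directions make the problem much harder. DSN can be solved in $n^{\OO(k)}$ time~\cite{FR}, but under Gap-ETH it has no FPT $k^{1/4-o(1)}$-approximation algorithm~\cite{DM}. Here, an FPT $\rho$-approximation algorithm is one that finds a solution of weight at most $\rho$ times the optimum in $g(k)\cdot n^{\OO(1)}$ time, for a computable function $g$. Two kinds of restrictions have been studied to get around this hardness.

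The first kind restricts the demands or the shape of the solution. Feldmann and Marx~\cite{FM} classified the demand graphs for which DSN is FPT, and gave an FPT algorithm for instances with an optimal solution of bounded treewidth. SCSS has an FPT $2$-approximation algorithm~\cite{CHK}, and this ratio is optimal under Gap-ETH~\cite{CFM}.

The second kind restricts the input graph. A digraph is \emph{bidirected} if every arc has a reverse arc of the same weight. Such graphs model, for example, wireless networks with identical transmitters. We write bi-DSN and bi-SCSS for the two problems on bidirected graphs. Using a link in both directions costs twice its weight, so bi-DSN differs from Steiner Forest. A related problem, in which each link may be used in only one direction, has a polynomial-time $4$-approximation algorithm~\cite{CKN}.

Chitnis, Feldmann, and Manurangsi~\cite{CFM} studied bidirected inputs systematically. They showed that bi-DSN is W[1]-hard and that, under Gap-ETH, it has no FPT $\alpha$-approximation algorithm for some constant $\alpha>1$. They also gave a parameterized approximation scheme relative to the best \emph{planar} solution. Relative to the true optimum, they obtained ratio $4$ in polynomial time and ratio $2$ in $2^{\OO(k)}\cdot n^{\OO(1)}$ time. To the best of our knowledge, no FPT ratio below $2$ has been obtained since. For bi-SCSS, they gave an exact algorithm with running time $4^{k^2+\OO(k)}\cdot n^{\OO(1)}$, excluded $2^{o(k)}\cdot n^{\OO(1)}$ time under ETH, and conjectured that single-exponential time suffices.

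\subsection{Our Results}
For bi-DSN, we give a $13/12$-approximation algorithm with running time $2^{\OO(k)}\cdot n^{\OO(1)}$ (Theorem~\ref{thm:dsn}). Thus, the ratio $2$, which is optimal under Gap-ETH for SCSS on general digraphs, can be lowered to less than $1.084$ on bidirected graphs, even for arbitrary demands.

For bi-SCSS, we give an exact algorithm with running time $2^{\OO(k)}\cdot n^{\OO(1)}$ (Theorem~\ref{thm:scss}), which proves the conjecture in~\cite{CFM}.

Both algorithms are deterministic and allow arbitrary non-negative rational weights. Table~\ref{tab} compares them with the earlier results.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
\toprule
\textbf{Problem} & \textbf{Approximation} & \textbf{Running Time} & \textbf{Reference}\\
\midrule
bi-DSN & $2$ & $2^{\OO(k)}\cdot n^{\OO(1)}$ & Chitnis \emph{et al.}~\cite{CFM}\\
 & $13/12$ & $2^{\OO(k)}\cdot n^{\OO(1)}$ & \textbf{This paper}\\
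\midrule
bi-SCSS & exact & $4^{k^2+\OO(k)}\cdot n^{\OO(1)}$ & Chitnis \emph{et al.}~\cite{CFM}\\
 & exact & $2^{\OO(k)}\cdot n^{\OO(1)}$ & \textbf{This paper}\\
\bottomrule
\end{tabular}
\caption{FPT algorithms on bidirected graphs with $k$ demands.}
\label{tab}
\end{table}

\section{Preliminary}\label{sec:pre}
We assume that $G$ is connected, since components can be handled separately, and that $s_i\neq t_i$ for all $i$. Let $d$ be the shortest-path distance in $G$, which is symmetric, and let $\OPT$ be the weight of an optimal solution.

Undirected graphs may have parallel edges but have no loops. A graph is \emph{$2$-edge-connected} if it is connected and has no bridge. The \emph{cores} of a graph are the components left after deleting all bridges. Each core is a single node or is $2$-edge-connected. We write $\tw$ for treewidth. The property $\tw\le2$ is preserved by taking subgraphs, subdividing edges, taking disjoint unions, and gluing two graphs along a node or an edge. We use four known results.

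\begin{fact}[Robbins~\cite{Rob}]\label{f:rob}
Every $2$-edge-connected graph has a strongly connected orientation, and one can be found in polynomial time.
\end{fact}

\begin{fact}[Nash-Williams~\cite{NW}]\label{f:nw}
If every non-empty node set $S$ of a graph induces at most $3(|S|-1)$ edges, then the edges can be partitioned into three forests.
\end{fact}

\begin{fact}[Edmonds~\cite{Edm}]\label{f:edm}
In a $2$-edge-connected cubic graph, the all-$\frac13$ vector lies in the perfect matching polytope. Hence, for any edge weights, some perfect matching has at most one third of the total weight.
\end{fact}

For partitions $p$ and $q$ of a set $U$, we say that $p$ \emph{completes} $q$ if their finest common coarsening is $\{U\}$.

\begin{fact}[Bodlaender \emph{et al.}~\cite{BCKN}]\label{f:rank}
Given a list $\mathcal L$ of weighted partitions of a non-empty set $U$, one can deterministically compute a sublist $\mathcal L'$ with $|\mathcal L'|\le 2^{|U|-1}$ that has the following property. If $p\in\mathcal L$ completes a partition $q$, then some $p'\in\mathcal L'$ of no larger weight completes $q$. The running time is $2^{\OO(|U|)}$ times a polynomial in the input size.
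\end{fact}

We describe solutions by abstract graphs that are mapped into $G$. Let $T=\{\sigma_1,\tau_1,\dots,\sigma_k,\tau_k\}$ be a set of $2k$ distinct symbols, called \emph{terminals}.

\begin{definition}
A \emph{pattern} is an undirected graph $H$ with $T\subseteq V(H)$, in which every node $x$ has a \emph{location} $\lambda(x)\in V$, with $\lambda(\sigma_i)=s_i$ and $\lambda(\tau_i)=t_i$. The nodes outside $T$ are \emph{Steiner nodes}. An edge $xy$ has weight $w(xy)=d(\lambda(x),\lambda(y))$. The pattern is
\begin{itemize}
\item \emph{feasible} if some orientation of $H$ has a directed path from $\sigma_i$ to $\tau_i$ for every $i$;
\item \emph{normal} if every terminal has degree $1$ and every Steiner node has degree $3$;
\item \emph{narrow} if $\tw(H-T)\le2$.
\end{itemize}
We write $w(H)$ for the total edge weight, and call $|H|=|V(H)|+|E(H)|$ the \emph{size} of $H$.
\end{definition}

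Different nodes may have the same location. For $S\subseteq T$, let $f(S)\in\{0,1,2\}$ count how many of the following two statements are true: some $i$ has $\sigma_i\in S$ and $\tau_i\notin S$; some $i$ has $\tau_i\in S$ and $\sigma_i\notin S$. The \emph{sides} of a bridge are the two parts into which it divides its component. The next lemma is known (see, e.g.,~\cite{CKN}).

\begin{lemma}\label{lem:feas}
A pattern is feasible if and only if
\begin{enumerate}
\item[(F1)] $f(S)=0$ for the terminal set $S$ of every component, and
\item[(F2)] every bridge has a side whose terminal set $S$ satisfies $f(S)\le1$.
\end{enumerate}
In this case, an orientation that satisfies all demands and makes every core strongly connected can be found in polynomial time.
\end{lemma}
\begin{proof}
Condition (F1) says that $\sigma_i$ and $\tau_i$ lie in the same component for every $i$. Given (F1), condition (F2) says that no bridge has to be crossed in both directions. So both conditions are necessary. Conversely, if they hold, we orient the cores by Fact~\ref{f:rob}, and orient each bridge in the direction in which it has to be crossed, if there is one.
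\end{proof}

Throughout the paper, let $m=10(n^2+2k)$.

\begin{lemma}\label{lem:pattern}
A feasible pattern $H$ can be converted in polynomial time into a solution of weight at most $w(H)$. Conversely, there is a feasible pattern of weight $\OPT$ and size at most $m/2$, in which every terminal has degree $1$ and every Steiner node has degree at most $3$.
\end{lemma}
\begin{proof}
For the first statement, orient $H$ by Lemma~\ref{lem:feas}, replace each arc by a shortest path between the locations of its ends, and take the union of these paths.

For the second, take an optimal solution without isolated vertices. View each vertex as a Steiner node located at itself, and each arc as an undirected edge, so that opposite arcs become parallel edges. Attach each terminal by an edge of weight $0$ to the node at its location. This feasible pattern has at most $n^2+2k$ edges. Now replace each node of degree $r\ge4$ by a cycle of $r$ nodes with the same location, each of which receives one of the $r$ edges. The new cycles have weight $0$, and orienting them cyclically preserves all directed paths. The result has at most $2(n^2+2k)$ nodes and $3(n^2+2k)$ edges. Its weight is at most $\OPT$, and hence equals $\OPT$ by the first statement.
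\end{proof}

\section{bi-DSN Parameterized by $k$}
\subsection{The Algorithm}
The previous $2$-approximation algorithm~\cite{CFM} computes an optimal Steiner forest and buys its edges in both directions. Our algorithm (ALG) instead optimizes over all narrow patterns. A narrow pattern may be far from planar and may have large treewidth, but only because of cycles through the $2k$ terminals. The locations of the terminals are known, so a dynamic program only has to remember the locations of three Steiner nodes at a time. We certify strong connectivity by two arborescences, and we keep the tables small with the rank-based approach of Fact~\ref{f:rank}.

We first define the objects stored in the tables. A \emph{piece} $P$ is a graph whose nodes have locations and whose edges are weighted as in a pattern. It contains some subset $S(P)$ of the terminals. Some of its nodes and edges are \emph{active}. Active edges join active nodes, are directed, and may be marked red, blue, both, or neither. A non-empty set of active nodes carries distinct \emph{labels}. A labeled terminal carries its own name, and a labeled Steiner node carries one of $1,2,3$. A piece is \emph{finished} if it has exactly one labeled node, and this node has no entering red arc and no leaving blue arc.

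We only consider pieces that are built by the following four rules.
\begin{description}
\item[Start.] Create one labeled node, or two labeled nodes joined by an active arc with any marks.
\item[Glue.] Take disjoint copies of two pieces, and identify the nodes with equal labels. We require that these nodes have equal locations, that every terminal occurring in both pieces is labeled in both, and that afterwards each node has at most one entering red arc and at most one leaving blue arc.
\item[Forget.] Remove the label of a node $x$. We require that $x$ has an entering red arc and a leaving blue arc. We also require that, ignoring directions, $x$ is joined to some other labeled node by a red path, and to some other labeled node by a blue path.
\item[Hang.] Take a finished piece $P$ with labeled node $x$ and $f(S(P))\le1$. Erase its label and its marks, and make all of it inactive. Add a new labeled node $y$, which is a Steiner node or a terminal outside $S(P)$, and add an inactive edge $xy$.
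\end{description}

The \emph{state} of a piece $P$ consists of the number $t$ of rule applications used to build it, the set $S(P)$, the set $L$ of labels in use, the locations of the labeled nodes, and two bits for each label. The bits record whether the node has an entering red arc and whether it has a leaving blue arc. Let $U(P)=L\times\{\text{red},\text{blue}\}$. We define a partition $\pi(P)$ of $U(P)$: two pairs are in the same block if they have the same color and their nodes are joined by an undirected path of that color. We say that $P$ completes $q$ if $\pi(P)$ does. The steps of ALG are listed in Algorithm~\ref{alg}.

\begin{algorithm}[t]
\caption{ALG}\label{alg}
\textbf{Input:} A bidirected graph $G$ and $k$ demands.\\
\textbf{Output:} A subgraph of $G$ that satisfies all demands.
\begin{algorithmic}[1]
\For{$t=1,\dots,3m$ and each state $s$ with $t$ rule applications}
\State List all pieces with state $s$ that arise by Start, or by applying one rule to stored pieces.
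\State Apply Fact~\ref{f:rank} to their partitions and weights, and store the selected pieces as the table of $s$.
\EndFor
\State For each non-empty $S\subseteq T$ with $f(S)=0$, let $P_S$ be a lightest stored finished piece with terminal set $S$, where $w(P_S)=\infty$ if there is none.
\State\label{st:part} Find a partition of $T$ into such sets $S_1,\dots,S_h$ that minimizes $\sum_j w(P_{S_j})$.
\State\label{st:out} Convert the disjoint union of $P_{S_1},\dots,P_{S_h}$ into a solution by Lemma~\ref{lem:pattern}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sound}
The pattern in Step~\ref{st:out} of ALG is feasible.
\end{lemma}
\begin{proof}
All four rules preserve the following invariant. Every unlabeled active node has exactly one entering red arc and exactly one leaving blue arc. Moreover, in each color, every active node is joined to a labeled node by an undirected path.

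Hence, in a finished piece, the red arcs form an out-arborescence and the blue arcs form an in-arborescence, both spanning the active nodes and rooted at the labeled node. So the active part is strongly connected, and all its edges lie on cycles. By induction, a finished piece is connected, and each of its bridges was created by Hang. When Hang is applied to $P$, the nodes of $P$ are left without labels, so they never receive further edges. Thus, one side of the new bridge has terminal set $S(P)$, and $f(S(P))\le1$. This gives (F2), and the choice of the sets $S_j$ gives (F1).
\end{proof}

\begin{lemma}\label{lem:complete}
Every component of a feasible narrow pattern of size at most $m$ can be built as a finished piece with at most $3m$ rule applications.
\end{lemma}
\begin{proof}
Root the component at any node, and process its cores from the bottom up. Let $K$ be a core and let $x$ be its node closest to the root. We build $K$ and everything below it as a finished piece with labeled node $x$.

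Orient $K$ to be strongly connected. Mark a spanning out-arborescence red and a spanning in-arborescence blue, both rooted at $x$. Take a rooted tree decomposition of $K-T$ of width at most $2$, whose root bag contains $x$ if $x\notin T$. Assign labels $1,2,3$ to the Steiner nodes of $K$ so that nodes in a common bag get different labels. Then add the terminals of $K$ to every bag.

Create one piece by Start for each node and each arc of $K$. For each bridge going down from a node $y$ of $K$, create a piece with labeled node $y$ by applying Hang to the finished piece below the bridge. This is allowed by (F2), because (F1) implies that both sides of a bridge have the same value of $f$. Assign each of these pieces to a bag that contains its labeled nodes.

Now process the bags from the bottom up. At each bag, glue the pieces assigned to it and the pieces coming from its children. Then forget the nodes that are not in the parent bag. At the root bag, forget all nodes except $x$.

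Each Glue is clearly allowed. When a node $z$ is forgotten, all arcs of $K$ at $z$ and at the previously forgotten nodes of the piece are present. So $z$ has its entering red arc, and we can follow the red path from $z$ towards $x$ inside the piece until it meets another labeled node. The same holds for blue, and hence each Forget is allowed.

In total, Start and Hang are applied at most $m$ times, Glue fewer than $m$ times, and Forget at most $m$ times.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $P$ be a piece with state $s$, built with $t\le3m$ rule applications, and suppose that $P$ completes $q$. Then the table of $s$ contains a piece of weight at most $w(P)$ that completes $q$.
\end{lemma}
\begin{proof}
We use induction on $t$. By Fact~\ref{f:rank}, it suffices to find such a piece in the list for $s$. The state produced by a rule depends on the operands only through their states. The same is true for the requirements of the rules, apart from the path requirement of Forget. We distinguish the last rule applied. The case of Start is immediate.

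\textbf{Case 1: $P$ arises by gluing $P_1$ and $P_2$.} Form the finest partition of $U(P)$ in which every block of $q$ and every block of $\pi(P_2)$ lies within a block, and let $q_1$ be its restriction to $U(P_1)$. Since $P$ completes $q$, no block disappears in this restriction. Hence, a piece with the state of $P_1$ completes $q_1$ if and only if gluing it to $P_2$ gives a piece that completes $q$. By induction, we can replace $P_1$ with a stored piece of no larger weight. We then replace $P_2$ in the same way.

\textbf{Case 2: $P$ arises from $P_1$ by forgetting a label $a$.} Let $q_1$ consist of the blocks of $q$ and the singletons $\{(a,\text{red})\}$ and $\{(a,\text{blue})\}$. A piece with the state of $P_1$ completes $q_1$ if and only if it meets the path requirement for $a$ and completes $q$ after $a$ is forgotten. So we apply induction to $P_1$ and $q_1$.

\textbf{Case 3: $P$ arises from $P_1$ by Hang.} Every piece completes the partition with a single block. So, by induction, some stored piece of weight at most $w(P_1)$ has the state of $P_1$. Applying the same Hang to it gives a piece with state $s$. Its partition consists of two singletons, and so it equals $\pi(P)$.
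\end{proof}

\begin{theorem}\label{thm:narrow}
ALG runs in $2^{\OO(k)}\cdot n^{\OO(1)}$ time. For every feasible narrow pattern $H$ with $|H|\le m$, it returns a solution of weight at most $w(H)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:complete} and~\ref{lem:rep}, for each component of $H$ there is a stored finished piece with the same terminals and no larger weight. By (F1), these terminal sets form a candidate partition in Step~\ref{st:part}. The weight bound now follows from Lemmas~\ref{lem:sound} and~\ref{lem:pattern}.

There are $2^{\OO(k)}\cdot mn^3$ states. Since $|U(P)|\le4k+6$, each table holds $2^{\OO(k)}$ pieces, and each piece has size $\OO(m)$. A rule has at most two operands, so all lists can be formed and reduced in $2^{\OO(k)}\cdot n^{\OO(1)}$ time. Step~\ref{st:part} takes $3^{2k}\cdot n^{\OO(1)}$ time by dynamic programming over subsets.
\end{proof}

It remains to show that a light narrow pattern exists. We give two transformations of an optimal pattern. The first one pays only for edges inside cores, and the second one pays only for bridges. They are used only in the analysis.

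\subsection{The Structure of an Optimal Pattern}
Consider a normal pattern. Each terminal is a core by itself. In a core $K$ with more than one node, every node has degree $2$ or $3$ within $K$. We call the nodes of degree $2$ the \emph{ports} of $K$. Each port is incident to exactly one bridge, and the other nodes of $K$ are incident to none.

If $K$ is neither a single node nor a cycle, we call it \emph{large}. A large core is a subdivision of a $2$-edge-connected cubic graph $\overline K$, its \emph{skeleton}. (A loop cannot arise in $\overline K$, as the third edge at its node would be a bridge.) Each edge of $\overline K$ corresponds to a path in $K$, called its \emph{thread}, whose inner nodes are ports. An edge of a $2$-edge-connected graph is \emph{removable} if deleting it leaves a $2$-edge-connected graph.

We root each component of a feasible normal pattern at one of its terminals. Every core other than a root then has a \emph{parent bridge}, whose end in the core is its \emph{entry}. The other bridges at the core are its \emph{child bridges}. In a large core, the \emph{entry edge} is the edge of the skeleton whose thread contains the entry.

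Among the patterns described in the second statement of Lemma~\ref{lem:pattern}, let $H^*$ be one of minimum size. Let $B$ be the total weight of its bridges, and let $C$ be the total weight of its cores. Then
\begin{equation}\label{eq:opt}
\OPT=B+C.
\end{equation}

\begin{lemma}\label{lem:structure}
The pattern $H^*$ has the following properties:
\begin{enumerate}
\item it is normal;
\item every core that is not a terminal has a child bridge;
\item in every large core, the thread of each removable edge of the skeleton contains at least three ports.
\end{enumerate}
\end{lemma}
\begin{proof}
No edge of $H^*$ can be deleted without losing feasibility. For the edge at a terminal this is obvious, and for any other edge it follows from the minimality of $|H^*|$.

A Steiner node of degree at most $2$ with at most one neighbor lies on no path between terminals, so it could be deleted. A Steiner node of degree $2$ with two neighbors could be replaced by an edge between them. This preserves feasibility and, by the triangle inequality, does not increase the weight. Both operations reduce the size, so the first property holds.

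If a non-terminal core had no child bridge, then its parent bridge would lie on no path between terminals and could be deleted. So the second property holds.

For the third property, let $x_0x_1\dots x_{j+1}$ be the thread of a removable edge $e$ of $\overline K$, and suppose that $j\le2$. Delete $x_0x_1$ if $j\le1$, and delete $x_1x_2$ if $j=2$. The subdivision $K'$ of $\overline K-e$ remains $2$-edge-connected, and each port of the thread keeps exactly one edge to $K'$. These $j$ edges are the only new bridges. Each of them divides the terminals in the same way as the old bridge at its port. The components and the sides of the old bridges do not change. So the pattern is still feasible by Lemma~\ref{lem:feas}, a contradiction.
\end{proof}

\subsection{The First Transformation}
We replace each large core by a closed walk. The bound of $4/3$ on the weight of this walk is the classical argument of Monma, Munson, and Pulleyblank~\cite{MMP}.

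\begin{lemma}\label{lem:first}
There is a feasible narrow pattern of size at most $m$ and weight at most $\OPT+\frac13C$.
\end{lemma}
\begin{proof}
Let $K$ be a large core of $H^*$, and give each edge of $\overline K$ the weight of its thread. By Fact~\ref{f:edm}, $\overline K$ has a perfect matching of weight at most $\frac13w(K)$. Doubling the threads of this matching makes $K$ Eulerian, with maximum degree $4$. Replace $K$ by a cycle that follows an Euler tour, with a separate node for each visit. Attach each bridge to one copy of its port.

Do this for all large cores. The bridges, and the terminals on their sides and in each component, stay the same. So the new pattern is feasible by Lemma~\ref{lem:feas}. All its cores are single nodes or cycles, so it has treewidth at most $2$. The size at most doubles, and the weight grows by at most $\frac13C$.
\end{proof}

Together with Theorem~\ref{thm:narrow}, this already gives the ratio $4/3$.

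\subsection{The Second Transformation}
We now keep the edges of the cores, but cut some threads and reconnect them by detours through terminals. Paying for extra paths to terminals in order to simplify the Steiner part is an idea used by Borchers and Du~\cite{BD} for Steiner trees, and in~\cite{CFM} for planar solutions. Here the cores are arbitrary graphs, and the next lemma tells us where to cut them.

\begin{lemma}\label{lem:three}
Let $Q$ be a $2$-edge-connected cubic graph, let $e=uv$ be an edge of $Q$, and let $i\in\{1,2,3\}$. There are pairwise disjoint sets $X_1,X_2,X_3$ of removable edges, none containing $e$, such that
\begin{enumerate}
\item[(a)] $\tw(Q-X_j)\le2$ for each $j\in\{1,2,3\}$;
\item[(b)] $u$ and $v$ lie in different components of $Q-X_i-e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of nodes.

\textbf{Case 1: $Q$ is $3$-edge-connected.} Then every edge is removable. A non-empty set $S\subseteq V(Q)\setminus\{u\}$ is left by at least three edges, so it induces at most $\frac12(3|S|-3)$ edges. By Fact~\ref{f:nw}, the graph obtained by doubling every edge of $Q-u$ can be partitioned into three forests $F_1,F_2,F_3$. The two copies of an edge lie in different forests, so every edge of $Q-u$ is missing from exactly one forest.

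Let $X_j$ be the set of edges of $Q-u$ that are missing from $F_j$, and add to $X_i$ the two edges at $u$ other than $e$. Then $Q-X_j-u$ is a forest, which gives (a). The node $u$ is isolated in $Q-X_i-e$, which gives (b).

\textbf{Case 2: $Q$ has a cut with two edges.} Let $S_1$ and $S_2$ be its sides, named so that $e$ is not an edge of $Q[S_1]$. Let the cut edges be $a_1a_2$ and $b_1b_2$, where $a_h,b_h\in S_h$. We have $a_h\neq b_h$, since otherwise the third edge at this node would be a bridge. For $h\in\{1,2\}$, let $Q_h$ be $Q[S_h]$ together with a new edge $g_h=a_hb_h$. It is a smaller $2$-edge-connected cubic graph.

Let $e_2=e$ if $e$ lies in $Q[S_2]$, and let $e_2=g_2$ if $e$ is a cut edge. Apply induction to $(Q_2,e_2,i)$ to get sets $X^2_1,X^2_2,X^2_3$. If $g_2$ belongs to one of them, let $i_1$ be its index, and otherwise let $i_1=1$. Apply induction to $(Q_1,g_1,i_1)$ to get sets $X^1_1,X^1_2,X^1_3$. We define
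\[
X_j=X^1_j\cup\bigl(X^2_j\setminus\{g_2\}\bigr).
\]
These sets are pairwise disjoint and do not contain $e$.

First, we check removability. Let $x\neq g_h$ be removable in $Q_h$. Then $Q_h-x$ and $Q_{3-h}$ are $2$-edge-connected, so they stay connected when $g_h$ and $g_{3-h}$ are deleted. A cycle through the new edge on either side can therefore be rerouted through the other side. Hence, $Q-x$ is connected and all its edges lie on cycles, i.e., $x$ is removable in $Q$.

Next, we prove (a). Suppose that $g_2\notin X^2_j$. Glue $Q_1-X^1_j$ and $Q_2-X^2_j$ to the $4$-cycle $a_1b_1b_2a_2$ along $g_1$ and $g_2$, respectively. The result has treewidth at most $2$ and contains $Q-X_j$. Suppose instead that $g_2\in X^2_j$. Then $j=i_1$, so $a_1$ and $b_1$ lie in different components of $Q[S_1]-X^1_j$. Thus, both cut edges are bridges of $Q-X_j$, and (a) follows from the bounds for the two sides.

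Finally, we prove (b). Suppose that $Q-X_i-e$ has a path from $u$ to $v$. If $e$ lies in $Q[S_2]$, then the path can pass through $S_1$ only when $g_2\notin X^2_i$, by the previous paragraph. Replacing such a passage by $g_2$ gives a path from $u$ to $v$ in $Q_2-X^2_i-e$, a contradiction. If $e$ is a cut edge, say $a_1a_2$, then the path uses $b_1b_2$ and contains a path from $b_2$ to $a_2$ in $Q_2-X^2_i-g_2$. This is again a contradiction.
\end{proof}

We next describe the sets of bridges along which the detours run.

\begin{definition}\label{def:adm}
A set $Y$ of bridges of a rooted feasible normal pattern is \emph{admissible} if it contains no bridge at a root, and every non-terminal core $K$, with parent bridge $b$, satisfies the following.
\begin{itemize}
\item If $K$ is a single node or a cycle, then $Y$ contains exactly one child bridge of $K$ when $b\in Y$, and none when $b\notin Y$.
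\item If $K$ is large with entry edge $e$, then there is a set $X\subseteq E(\overline K)\setminus\{e\}$ such that $Y$ contains exactly one child bridge on the thread of each edge in $X$, and no other child bridge of $K$. Moreover, $\tw(\overline K-X)\le2$, and if $b\in Y$, then the ends of $e$ lie in different components of $\overline K-X-e$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:split}
Let $Y$ be an admissible set in a rooted feasible normal pattern $H$. Then there is a feasible narrow pattern $H_Y$ with $|H_Y|\le2|H|$ and $w(H_Y)=w(H)+w(Y)$.
\end{lemma}
\begin{proof}
Orient $H$ by Lemma~\ref{lem:feas}, so that every core is strongly connected. Each port then has one entering and one leaving arc in its core. Below, a bridge written as $xy$ has upper end $x$ and lower end $y$, regardless of its orientation.

Replace each Steiner node $z$ incident to $Y$ by two nodes $z'$ and $z''$ with the location of $z$. For a terminal $z$, put $z'=z''=z$. Replace each bridge $xy\in Y$ by the two arcs
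\[
x'\to y'\qquad\text{and}\qquad y''\to x''.
\]
All other arcs keep their directions. At a split node $z$, they are attached as follows.
\begin{itemize}
\item If $z$ is a port and is the upper end of its bridge, then the entering core arc ends at $z'$, and the leaving core arc starts at $z''$.
\item If $z$ is a port and is the entry of its core, then the entering core arc ends at $z''$, and the leaving core arc starts at $z'$.
\item If $z$ is a core by itself, then its parent bridge and one child bridge are in $Y$. Its third edge is attached to $z'$.
\end{itemize}
Let $H_Y$ be the underlying undirected graph. Its size and weight are as stated.

\begin{claim}
The pattern $H_Y$ is feasible.
\end{claim}
\begin{proof}[Claim Proof]
First, we show from the bottom up that, for each $xy\in Y$, the node $y'$ reaches $y''$, and hence $x'$ reaches $x''$. This is trivial if $y$ is a terminal. If $y$ is a Steiner node that forms a core by itself, then it is the upper end of a deeper bridge in $Y$, and induction applies. Otherwise, follow a directed cycle through $y$ in its core, starting at $y'$ and ending at $y''$. Any other split node $z$ on this cycle is the upper end of a deeper bridge in $Y$. We arrive at $z'$, and by induction we can continue to $z''$.

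Second, we show from the top down that $x''$ reaches $x'$ for each $xy\in Y$. Let $pz$ be the parent bridge of the core containing $x$. If $pz\in Y$, then $p''$ reaches $p'$ by induction, so $z''$ reaches $z'$. This settles the case in which the core is the single node $x=z$. Otherwise, follow a directed cycle through $x$ in its core, starting at $x''$ and ending at $x'$. If the entry $z$ is split and lies on the cycle, we pass from $z''$ to $z'$ as just shown. At every other split node, we use the first step.

Thus, the two copies of each split node reach each other. Every arc of $H$ has a copy with the same direction in $H_Y$. Hence, $\sigma_i$ still reaches $\tau_i$ for every $i$.
\end{proof}

\begin{claim}
The pattern $H_Y$ is narrow.
\end{claim}
\begin{proof}[Claim Proof]
For a bridge $b=xy$ of $H$, let $D_b$ be the subgraph of $H_Y$ induced by the copies of the Steiner nodes on the lower side of $b$. We prove from the bottom up that
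\begin{enumerate}
\item[(1)] $\tw(D_b)\le2$;
\item[(2)] if $b\in Y$ and $y$ is a Steiner node, then $y'$ and $y''$ lie in different components of $D_b$.
\end{enumerate}
Statement (1) for the bridges at the roots proves the claim.

If $y$ is a terminal, then $D_b$ is empty. Otherwise, let $K$ be the core containing $y$, and let $K^\circ$ be the subgraph induced by the copies of its nodes. For each child bridge $c$ of $K$, every component of $D_c$ is joined to $K^\circ$ by at most one edge. When $c\in Y$, this follows from (2) for $c$. So these components create neither new cycles nor new connections between nodes of $K^\circ$. It therefore suffices to prove (1) and (2) for $K^\circ$.

If $K$ is a single node, then $K^\circ$ has no edges. If $K$ is a cycle, then $K^\circ=K$ when $b\notin Y$. When $b\in Y$, exactly two ports are split, so $K^\circ$ consists of two disjoint paths, one containing $y'$ and the other containing $y''$.

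Suppose that $K$ is large, and let $X$ and $e$ be as in Definition~\ref{def:adm}. Splitting a port turns its thread into two pendant paths. If $b\notin Y$, then $K^\circ$ is a subdivision of $\overline K-X$ with pendant paths. If $b\in Y$, then it is a subdivision of $\overline K-X-e$ with pendant paths, and the paths containing $y'$ and $y''$ are attached to different ends of $e$. Both (1) and (2) now follow from Definition~\ref{def:adm}.
\end{proof}

The two claims prove the lemma.
\end{proof}

\begin{lemma}\label{lem:second}
There is a feasible narrow pattern of size at most $m$ and weight at most $\OPT+\frac19B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, it suffices to find nine pairwise disjoint admissible sets in $H^*$, because the lightest of them has weight at most $\frac19B$.

We give each bridge at most one color from $\{1,2,3\}\times\{1,2,3\}$, working from the top down. The bridges at the roots stay uncolored. Let $K$ be a non-terminal core whose parent bridge $b$ has been processed.

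\textbf{Case 1: $K$ is a single node or a cycle.} If $b$ has a color, give the same color to one child bridge of $K$, which exists by Lemma~\ref{lem:structure}.

\textbf{Case 2: $K$ is large.} Let $e$ be its entry edge. Let $i$ be the first coordinate of the color of $b$, or let $i=1$ if $b$ is uncolored. Apply Lemma~\ref{lem:three} to $(\overline K,e,i)$ to get $X_1,X_2,X_3$. By Lemma~\ref{lem:structure}, the thread of each edge in $X_j$ contains at least three ports. None of them is the entry, since $e\notin X_j$. Choose three of them, and give their bridges the colors $(j,1)$, $(j,2)$, and $(j,3)$. The sets $X_j$ are disjoint, so no bridge is colored twice.

In both cases, the remaining child bridges stay uncolored.

For each color $(j,\ell)$, the set of bridges of this color is admissible. For single nodes and cycles, this is immediate from Case 1. For a large core, take $X=X_j$. The treewidth bound is Lemma~\ref{lem:three}(a). If the parent bridge has color $(j,\ell)$, then $i=j$, and the required separation is Lemma~\ref{lem:three}(b).
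\end{proof}

\begin{theorem}\label{thm:dsn}
For bi-DSN with $k$ demands, ALG is a deterministic $13/12$-approximation algorithm with running time $2^{\OO(k)}\cdot n^{\OO(1)}$.
\end{theorem}
\begin{proof}
The running time is given by Theorem~\ref{thm:narrow}. By that theorem, Lemmas~\ref{lem:first} and~\ref{lem:second}, and~\eqref{eq:opt}, the returned solution has weight at most
\[
\OPT+\min\Bigl\{\frac C3,\frac B9\Bigr\}\le\OPT+\frac14\cdot\frac C3+\frac34\cdot\frac B9=\OPT+\frac{B+C}{12}=\frac{13}{12}\cdot\OPT.\qedhere
\]
\end{proof}

\section{bi-SCSS Parameterized by $k$}
In bi-SCSS, we are given vertices $r_1,\dots,r_k$ with $k\ge2$, and the demands are $(r_1,r_2),\dots,(r_k,r_1)$. We show that the second transformation can then be applied at no cost.

\begin{lemma}\label{lem:scss}
Every instance of bi-SCSS has a feasible narrow pattern of size at most $m$ and weight $\OPT$.
\end{lemma}
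\begin{proof}
Let $\mathcal C$ be the class of patterns $H$ of weight at most $\OPT$ such that $H-T$ is $2$-edge-connected, every Steiner node has degree at most $3$, and every terminal is a leaf attached to a Steiner node by an edge of weight $0$. These patterns are connected, and their only bridges are the edges at the terminals. So they are feasible by Lemma~\ref{lem:feas}.

Some optimal solution is strongly connected, because we may keep only the strong component that contains $r_1,\dots,r_k$. Applied to this solution, the construction in Lemma~\ref{lem:pattern} gives a member of $\mathcal C$ of size at most $m/2$. Let $H\in\mathcal C$ have minimum size.

There are $2k\ge4$ terminals, so $H-T$ is not a single node. Hence, each Steiner node has at least two edges in $H-T$, and there are at least four Steiner nodes. A Steiner node of degree $2$ would have two distinct neighbors, since otherwise $H-T$ would have a bridge. Replacing it by an edge would then give a smaller member of $\mathcal C$. Thus, $H$ is normal, and $K=H-T$ is a core. If $K$ is a cycle, then $H$ is narrow and we are done.

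Suppose that $K$ is large. The thread of each removable edge of $\overline K$ contains a port. Otherwise it is a single edge, and deleting it gives a smaller member of $\mathcal C$. Root $H$ at a terminal, let $e$ be the entry edge, and apply Lemma~\ref{lem:three} to $(\overline K,e,1)$. Choose one port on the thread of each edge in $X_1$, and let $Y$ be the set of their bridges. Then $Y$ is admissible and $w(Y)=0$, so Lemma~\ref{lem:split} gives the desired pattern.
\end{proof}

Combining Lemma~\ref{lem:scss} with Theorem~\ref{thm:narrow} gives our second result.

\begin{theorem}\label{thm:scss}
For bi-SCSS with $k$ given vertices, ALG deterministically computes an optimal solution in $2^{\OO(k)}\cdot n^{\OO(1)}$ time.
\end{theorem}

\section{Conclusion}
On a bidirected graph, every DSN solution is within a factor $13/12$ of a pattern that has treewidth at most $2$ outside its terminals, and for SCSS there is no loss at all. A single dynamic program optimizes over such patterns in $2^{\OO(k)}\cdot n^{\OO(1)}$ time. This lowers the FPT approximation ratio of bi-DSN from $2$ to $13/12$, and gives a single-exponential exact algorithm for bi-SCSS.

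We leave two questions open.
\begin{enumerate}
\item What is the optimal FPT approximation ratio for bi-DSN? Under Gap-ETH it is bounded away from $1$~\cite{CFM}, and we do not claim that our analysis of ALG is tight.
\item Does a similar ratio hold for Steiner Forest Orientation~\cite{CKN}? Both of our transformations duplicate edges, which that problem does not allow.
\end{enumerate}

\end{document}
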